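\documentstyle[aps,prl,preprint]{revtex}

\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\draft
\title{Comment on the image formation time of a left-handed perfect lens:
stable gain divides the exponent by the number of layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Garcia and Nieto-Vesperinas objected \cite{1} that Pendry's lens \cite{2}, a slab with $\epsilon=\mu=-1$ at a frequency $\omega_0$, would have to store infinite energy. Gomez-Santos \cite{3} replied that the fields are finite at all finite times, because in a slab of thickness $L$ a detail of large transverse wavenumber $K$ appears only after a time
\be
\tau\propto e^{KL}. \label{old}
\ee
They answered \cite{4} that the perfect image then takes infinite time. This logarithmic growth of the resolution has since been recovered repeatedly \cite{5}, most recently for illumination at complex frequencies \cite{6}. Lind-Johansen, Seip and Skaar \cite{7} showed that no passive dispersion law of a homogeneous slab improves the corresponding bandwidth exponent. Cutting the slab into laminae \cite{8} replaces $L$ by the thickness of one lamina. However, the working distance (object to lens plus lens to image) then shrinks to that same thickness \cite{7}.

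Another remedy is gain. It has been proposed as a cure for absorption \cite{9}, and it is known to lift the passive restrictions on dispersion over a finite band \cite{10}. But a lens that oscillates by itself forms no image, and stability is known to limit other active devices \cite{11}. To our knowledge, the speed of a stable amplifying lens has not been determined.

We make three points, which together replace (\ref{old}) by $\tau\propto e^{KL/N}$ at the full working distance $L$, where $N$ is a number of layers. The first is that Pendry's slab can be divided into $N$ layers so that its transfer function is exactly the $N$th power of that of a slab $N$ times thinner. The second is that this can be done causally and stably in the full Maxwell equations, with the formation time just stated. The third is a converse: the exponent is optimal in its class, and the infinite time asserted in \cite{4} follows from stability alone, without passivity.

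We set $\omega_0$ and the speed of light equal to 1. Fields vary as $e^{pt}$ with $\re p>0$ and have a real transverse wavenumber $k\ge0$. A {\em stack} consists of $N$ homogeneous isotropic layers in vacuum, with thicknesses $h_j$ adding up to $L$. Their $\epsilon_j(p)$ and $\mu_j(p)$ are analytic, are real for real $p$, and tend to 1 at infinity. They need not be passive. Let $\kappa=\sqrt{k^2+p^2}$ with $\re\kappa>0$, and $q_j=\sqrt{k^2+\epsilon_j\mu_jp^2}$. At working distance $L$ the transfer function from object to image is $T=e^{-2\kappa L}/a$, where
\be
a(k,p)=\frac{e^{-\kappa L}}{2}\,(1,1)\prod_{j=1}^N
\left(\begin{array}{cc}\cosh q_jh_j & Y_j\sinh q_jh_j\\
Y_j^{-1}\sinh q_jh_j & \cosh q_jh_j\end{array}\right)
\left(\begin{array}{c}1\\1\end{array}\right). \label{char}
\ee
Here $Y_j=\epsilon_j\kappa/q_j$ for P polarization and $Y_j=\mu_j\kappa/q_j$ for S polarization. The stack is {\em stable} if it has no growing mode: the $\epsilon_j$, the $\mu_j$ and both functions $a$ have no zero with $\re p>0$, for any $k$. The electrostatic limit means P polarization with $\kappa=q_j=k$.

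Each Fourier component of the object is switched on as $f(t)=F(t/\tau)e^{it}$, with $\tau\ge1$. The envelope $F$ is fixed, bounded, nonzero, and vanishes for $t<0$. The image $u_k(t)$ has Laplace transform $T\hat f$. We say that the stack {\em resolves $K$ in time $\tau$} if, for all $k\le K$ and each polarization,
\be
\|u_k-f\|\le\frac14\|f\|,\qquad
\|f\|^2=\int_0^\infty e^{-2t/\tau}|f(t)|^2dt. \label{res}
\ee

\medskip

First, {\em for every $N$ there are functions $\theta_1(\theta),\dots,\theta_N(\theta)$ with the following properties. They are odd, real for real $\theta$, and bounded and analytic within some distance $\eta>0$ of the segment $[-\pi,\pi]$. The $N$ layers with thickness $h=L/N$ and}
\be
\epsilon_j=1/\mu_j=e^{i\theta_j(\theta)} \label{layers}
\ee
{\em have, in both polarizations,}
\be
a=\left[\cos^2\frac\theta2+x\sin^2\frac\theta2\right]^N,\qquad x=e^{-2\kappa h}. \label{power}
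\ee
{\em At $\theta=\pi$ every layer has $\epsilon_j=\mu_j=-1$.}

The proof uses spectral factorization and layer stripping. We borrow this method from the Shinnar--Le Roux design of magnetic resonance pulses \cite{12}; it also underlies quantum signal processing \cite{13}. What must be added here is analytic dependence on $\theta$.

For the layers (\ref{layers}) we may take $q_j=\kappa$. Put $\theta_0=\theta_{N+1}=0$ and $\phi_j=(\theta_{j+1}-\theta_j)/2$. In P polarization write the magnetic field as $H_++iH_-$, with $H_\pm\propto e^{\mp\kappa z}$. Since $H$ and $\epsilon^{-1}\partial_zH$ are continuous, crossing interface $j$ towards the object multiplies $(H_+,H_-)$ by $e^{-i\phi_j}R(\phi_j)$. Crossing a layer multiplies it by $e^{\kappa h}X$. Here
\[
R(\phi)=\left(\begin{array}{cc}\cos\phi&-\sin\phi\\ \sin\phi&\cos\phi\end{array}\right),\qquad
X=\left(\begin{array}{cc}1&0\\0&x\end{array}\right).
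\]
As $\sum\phi_j=0$, the function $a$ is the first component of
\be
v(x)=\left(\begin{array}{c}a(x)\\b(x)\end{array}\right)
=R(\phi_0)XR(\phi_1)X\cdots XR(\phi_N)
\left(\begin{array}{c}1\\0\end{array}\right). \label{prod}
\ee
S polarization reverses the signs of all $\phi_j$, which leaves $a$ unchanged.

We now take $a$ from (\ref{power}) and choose
\be
b(x)=\frac{\sin\theta}{2}(1-x)\prod_{\zeta^N=1,\ \zeta\ne1}
\frac{(1+x)\sqrt{1-\zeta}+(1-x)\sqrt{\cos^2\theta-\zeta}}{2}, \label{b}
\ee
with principal square roots. For real $\theta$ no radicand lies on $(-\infty,0]$, and conjugate values of $\zeta$ give conjugate factors. So the coefficients of $b$ are real, odd and analytic on the whole real $\theta$ axis.

Let $w=1-\frac14\sin^2\theta\,(1-x)(1-1/x)$, so that $a(x)a(1/x)=w^N$. Multiplied by its value at $1/x$, the prefactor in (\ref{b}) gives $1-w$, and the factor labelled $\zeta$ gives $w-\zeta$. Hence $b(x)b(1/x)=1-w^N$, that is,
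\be
v(x)\cdot v(1/x)=1. \label{unit}
\ee

To factor $v$, consider any real polynomial vector $v=v_0+\dots+v_dx^d$, $d\ge1$, that obeys (\ref{unit}) and is analytic in real $\theta$. Suppose that its first component is even in $\theta$, its second is odd, and $v=(1,0)$ at $\theta=0$.

The line spanned by $v_0(\theta)$ continues analytically through each zero $\theta_*$ of $v_0$, because a power of $\theta-\theta_*$ can be divided out. Let $\phi(\theta)$ be the analytic angle of this line with $\phi(0)=0$. It is odd near 0, and hence everywhere.

The coefficient of $x^d$ in (\ref{unit}) gives $v_0\cdot v_d=0$. Therefore the second component of $R(-\phi)v$ has no constant term, and the first has no term in $x^d$. This means that $v=R(\phi)X\tilde v$, where $\tilde v$ has degree at most $d-1$ and inherits the other properties of $v$. After $N$ steps a unit vector $(\cos\phi_N,\sin\phi_N)$ remains, and we have (\ref{prod}) with odd analytic angles.

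At $x=1$ our vector is $(1,0)$. Thus $\sum\phi_j$ is a multiple of $2\pi$, and it vanishes by continuity from $\theta=0$. We may therefore set $\theta_j=2(\phi_0+\dots+\phi_{j-1})$. These functions, and with them the identity (\ref{power}), extend to a complex neighbourhood of $[-\pi,\pi]$.

Finally, at $\theta=\pi$ we have $a=x^N$, while (\ref{prod}) gives the leading coefficient $-\sin\phi_0\cos\phi_1\cdots\cos\phi_{N-1}\sin\phi_N$. Each factor must then have modulus 1, so every $\theta_j$ is an odd multiple of $\pi$. This proves the first point.

For example, $N=2$ gives
\[
\tan\frac{\theta_1}{2}=\frac{r\sin(\theta/2)}{\cos^3(\theta/2)},\qquad
\tan\frac{\theta_2}{2}=\frac{\sin^3(\theta/2)}{r\cos(\theta/2)},\qquad
r=\frac{\sqrt2+\sqrt{1+\cos^2\theta}}{2}.
\]
At $\theta=\pi$, $\epsilon_1+1$ has a triple zero and $\epsilon_2+1$ a simple one. The layers coincide at the working point and differ only in their dispersion, a possibility that lies outside the analysis of \cite{3,4}.

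\medskip

Secondly, {\em for every $N\ge L$ there is a choice of $\theta(p)$ that makes (\ref{layers}) a stable stack, equal to Pendry's slab at $\omega_0$, with the following property. If $F$ is smooth with bounded derivatives, then for all $k\le K$ and both polarizations}
\be
\|u_k-f\|\le C\,\frac{e^{2KL/N}}{\tau^2}\,\|f\|,\qquad
|u_k(t)-f(t)|\le C\,\frac{e^{2KL/N}}{\tau^2}\,e^{t/\tau}. \label{main}
\ee
{\em In particular, this one lens resolves every $K$ in a time $Ce^{KL/N}$.} In this part $C$ and $c$ denote positive constants that depend only on $N$ and $F$.

Fix $0<\alpha\le1/100$ with $9\alpha<\eta$, and take
\be
\theta(p)=\frac{\pi B}{(1+W)^2\,(1+W/\gamma)^{\alpha}},\qquad
B=i\,\frac{1-p}{1+p},\qquad W=\frac{p+1/p}{2}. \label{disp}
\ee
Since $\re W>0$, we have $|\theta|\le\pi|B|<\pi$. To fix $\gamma$, note that $B/(1+W)^2=\pm1$ at $p=\pm i$. Choose discs around $\pm i$, of equal radius at most $1/10$, in which it stays within $\alpha$ of these values. Outside the discs $|W|$ is bounded below, so a small enough $\gamma>0$ gives $|\theta|\le\pi\alpha$ there. Inside them, the bound $|\arg(1+W/\gamma)^{\alpha}|\le\pi\alpha/2$ gives $|\im\theta|\le\pi(\alpha+\pi\alpha/2)<9\alpha$, with $\re\theta>0$ in the upper disc.

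Thus $\theta(p)$ stays in the domain of the $\theta_j$. It is imaginary for real $p$ and is $O(|p|^{-2})$ at infinity. Hence $\epsilon_j$ and $\mu_j$ are bounded, analytic, free of zeros, real for real $p$, and equal to $1+O(|p|^{-2})$. By the Paley--Wiener theorem they describe real causal media. Also, $\theta$ is analytic at $p=i$ with $\theta(i)=\pi$, so
\be
|\pi-\theta(p)|\le C|p-i|. \label{lip}
\ee

For stability, put $G=\tan(\theta/2)$ and $Z=Ge^{-\kappa h}$, so that $a=\cos^{2N}(\theta/2)\,(1+Z^2)^N$. The cosine does not vanish, because $|\theta|<\pi$. It is therefore enough to show that, for all $k\ge0$ and $\re p>0$,
\be
|1+Z^2|\ge\frac cy,\qquad y=\frac{|p-i|}{\re p}\ge1. \label{key}
\ee
We shall use $h\le1$ and the elementary relations
\be
\re p\le\re\kappa\le k+\re p,\qquad \re\kappa\,\im\kappa=\re p\,\im p. \label{kap}
\ee

The bound (\ref{key}) is immediate unless $1/2<|Z|^2<3/2$. In that case $|G|^2>1/2$, so $p$ lies in one of the discs. Conjugating $p$ preserves $|1+Z^2|$, and $y$ is larger in the lower disc, so we need only treat the upper one.

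Write $\theta=\theta'+i\theta''$ there, with $0<\theta'<\pi$ and $|\sinh\theta''|<1/11$. Define $\beta=\pi/2-|\arg G|$ and $\chi=h|\im\kappa|$. Then
\[
\tan\beta=\frac{\sin\theta'}{|\sinh\theta''|},\qquad
|G|^2=\frac{\cosh\theta''-\cos\theta'}{\cosh\theta''+\cos\theta'} .
\]
Whenever $\beta>\chi$ we have
\[
|1+Z^2|\ge|Z|\,\re(Z+1/Z)\ge\cos\arg Z\ge\sin(\beta-\chi).
\]
There are two cases.

If $|G|\le3$, then $|\cos\theta'|\le0.8\cosh\theta''$. This gives $\sin\theta'>0.59$, $\tan\beta>6$ and $\beta>1.4$. By (\ref{kap}), $\chi\le|\im p|\le1.1$. Hence $\beta-\chi>0.3$.

If $|G|>3$, then $e^{2h\re\kappa}=|G/Z|^2>6$. So $h\,\re\kappa>0.89$, and (\ref{kap}) gives $\chi\le2\,\re p$. In this case $\theta'>\pi/2$, and
\[
\sin\theta'\ge\frac2\pi(\pi-|\theta|)\ge1-|B|^2=\frac{4\,\re p}{|1+p|^2}\ge1.7\,\re p .
\]
It follows that $\tan\beta\ge18\,\re p$. Since $\re p\le1/10$, this implies $\beta\ge10\,\re p$, and so $\beta-\chi\ge\beta/2$. By (\ref{lip}) we also have $|\sinh\theta''|\le C|p-i|$, whence $\beta\ge c/y$.

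This proves (\ref{key}), and with it the absence of growing modes, whether evanescent, guided or radiating.

It remains to estimate the image. By (\ref{power}), $T=T_1^N$ with
\be
T_1=\frac{1}{1+(e^{2\kappa h}-1)\cos^2(\theta/2)}=1+\frac{x-1}{1+Z^2}. \label{T1}
\ee
The second form and (\ref{key}) give $|T_1|\le Cy$ for every $k$. The first form gives $1-T_1=T_1(e^{2\kappa h}-1)\cos^2(\theta/2)$. Using (\ref{lip}), (\ref{kap}) and $T-1=(T_1-1)(1+T_1+\dots+T_1^{N-1})$, we obtain
\be
|T-1|\le Ce^{2Kh}\,|p-i|^2\,y^N\qquad(k\le K,\ \re p\le1). \label{err}
\ee

On the line $p=i+(1+i\xi)/\tau$, with $\xi$ real, we have $y=|1+i\xi|$. There (\ref{err}) reads $|T-1|\le Ce^{2Kh}\tau^{-2}|1+i\xi|^{N+2}$. On the same line $\hat f=\tau\hat F(1+i\xi)$, which decays faster than any power of $\xi$. Parseval's identity and the Laplace inversion formula now give the two bounds (\ref{main}). The proof also holds in the electrostatic limit, where $\chi=0$.

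Details finer than $K$ do not swamp the image, since $|T|\le Cy^N$ gives $\|u_k\|\le C\|f\|$ for all $k$. For a pulse ($F$ of compact support), the factor $e^{t/\tau}$ in (\ref{main}) can be removed by damping the lens, that is, by using $\theta(p')$ with $p'=p+1/\tau$. Indeed, the bounds on $\chi$ only improve, so (\ref{key}) and (\ref{err}) hold with $p'$ on their right-hand sides. The inversion contour can then be moved to $\re p=0$.

\medskip

Third, {\em if a stable stack resolves $K$ in a time $\tau\ge\tau_0(F)$, then}
\be
KL\le m\ln\tau+C, \label{conv}
\ee
{\em where $m$ is as follows.}
\begin{description}
\item[(a)] {\em In the electrostatic limit, $m=N$ for any $N$ layers of equal thickness.}
\item[(b)] {\em In the full Maxwell equations, $m=N+\delta$, with any $0<\delta<1$, for $N$ layers of equal thickness with $\epsilon_j\mu_j=1$.}
\item[(c)] {\em In the full Maxwell equations, $m$ is finite for any stack with $|\epsilon_j\mu_j|\le n^2$ in the half-disc $\Omega=\{\re p>0,\ |p|<3\}$.}
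\end{description}
{\em Here $m$ and $C$ depend only on the layer thicknesses and on $\delta$ or $n$.} They are otherwise independent of the dispersion and of the amount of gain. The abrupt switching used in \cite{3,4} is allowed.

Fix $k_1\ge1$, to be chosen below. We may assume $K>k_1$. In P polarization let $Q(p)=a(K,p)/a(k_1,p)$. By stability,
\[
\ln Q=\int_{k_1}^K\frac{\partial_ka}{a}\,dk
\]
is analytic for $\re p>0$, and it is real for real $p$. The main step is the bound
\be
|\im\ln Q|\le m\pi\quad\mbox{in }\Omega. \label{wind}
\ee

In cases (a) and (b), $a$ is a polynomial of degree at most $N$ in $x=e^{-2\kappa h}$, with coefficients independent of $k$. So $\im\ln Q$ is a sum of at most $N$ angles. Each is subtended by the arc $x(k)$, $k_1\le k\le K$, at a root that is not on the arc. In case (a) the arc is a segment and each angle is less than $\pi$.

In case (b), $\arg(-dx/dk)=-2h\,\im\kappa-\arg\kappa$. For large $k_1$ this is at most $\sigma=\pi\delta/(2N)$ in modulus throughout $\Omega$. The arc, prolonged horizontally at both ends, is then a graph with slope at most $\tan\sigma$. Seen from any root, it misses either the upward or the downward open cone of half-angle $\pi/2-\sigma$. Each angle is thus at most $\pi+2\sigma$, which gives (\ref{wind}).

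In case (c) we may take $n\ge1$, and we set $k_1=6n$. We use the theorem of van den Dries and Miller that the real field with the exponential and the restricted analytic functions is o-minimal. It implies that, in any family of subsets of the line definable from these functions, the number of connected components is bounded uniformly in the parameters \cite{14}.

The quantities $q_j-k$, $\kappa-k$ and $(q_j/\kappa)^{\pm1}$ are analytic in $(1/k,\,p,\,\epsilon_j\mu_j)$ near the compact set $0\le1/k\le1/k_1$, $|p|\le3$, $|\epsilon_j\mu_j|\le n^2$. By (\ref{char}), $a$ is therefore a polynomial in the $\epsilon_j^{\pm1}$, the $e^{-2kh_j}$, and functions analytic near that set. The theorem then applies, with the real and imaginary parts of $p$, $\epsilon_j$ and $\mu_j$ as parameters. It shows that the set of $k\ge k_1$ at which $a(k,p)/a(k_1,p)$ is real has at most $m$ components, with $m$ independent of these parameters. On each component the continuous argument of this ratio is a single multiple of $\pi$, and it starts at 0. This gives (\ref{wind}).

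Next we bound $Q$ on the real segment $0<p<3$. There $\epsilon_j$ and $\mu_j$ are positive, since they are real, have no zeros and tend to 1. So (\ref{char}) expands into positive terms. Each is a monomial in the $\epsilon_j^{\pm1}$ times $N$ factors of the form $e^{-\kappa h_j}\cosh q_jh_j$ or $(\kappa/q_j)^{\pm1}e^{-\kappa h_j}\sinh q_jh_j$. For $k\ge k_1$ these factors lie between two positive constants. Hence $Q\ge c_0>0$ on the segment, uniformly in the materials.

By (\ref{wind}), $g=Q^{1/(2m)}$ has nonnegative real part in $\Omega$. This property takes the place of passivity. The map $\Lambda=9/p-p$ sends $\Omega$ conformally onto the right half-plane, and the segment onto the positive axis. Regard $g$ as a function of $\Lambda$. The Schwarz--Pick lemma gives
\[
\left|\frac{g(\Lambda)-g(|\Lambda|)}{g(\Lambda)+g(|\Lambda|)}\right|
\le\left|\frac{\Lambda-|\Lambda|}{\Lambda+|\Lambda|}\right|,
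\qquad\mbox{and so}\qquad
|g(\Lambda)|\ge g(|\Lambda|)\,\frac{\re\Lambda}{2|\Lambda|}.
\]
For $\re p=1/\tau$ and $|\im p|\le2$ we have $|p|^2\le5$, and
\[
\frac{\re\Lambda}{|\Lambda|}=\frac{(9-|p|^2)\,\re p}{|p|\,|9-p^2|}\ge\frac1{8\tau}.
\]
On that part of the line, therefore,
\be
|Q(p)|\ge c_0\,(16\tau)^{-2m}. \label{low}
\ee

For $\tau\ge\tau_0(F)$, the same part of the line carries at least half of the integral of $|\hat f|^2$. By (\ref{res}) and Parseval's identity, the mean of $|T(k_1,p)-1|^2+|T(K,p)-1|^2$ over the whole line, with weight $|\hat f|^2$, is at most $1/8$. So this sum is at most $1/4$ at some point where (\ref{low}) holds. At that point
\[
\frac13\le\left|\frac{T(K,p)}{T(k_1,p)}\right|
\le\frac{Ce^{-2KL}}{|Q(p)|}\le\frac{C}{c_0}\,e^{-2KL}(16\tau)^{2m},
\]
where we used $|\kappa-k|\le|p|$. Taking logarithms proves (\ref{conv}).

The second and third points match. Among stable stacks of $N\ge L$ equal layers, the best resolution reached in time $\tau$ with a smooth switching is
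\be
K=\frac{N+o(1)}{L}\,\ln(\omega_0\tau).
\ee
This holds over all materials in the electrostatic limit, and over all materials with $\epsilon\mu=1$ when retardation is kept. For $N=1$ it is the law (\ref{old}), so in these classes gain does not change the exponent of a homogeneous slab. Since $N$ can be taken as large as we like, the least time needed by a stable lens at a fixed working distance grows more slowly than any exponential of $K$. By (c), on the other hand, no stable finite stack of bounded index reaches infinite resolution in finite time.

These are asymptotic statements about linear media. The constant in (\ref{main}) produced by the choice (\ref{disp}) is extremely large, and we have neither optimized it nor estimated its growth with $N$. We have not found the best $m$ in case (c), and we have not treated noise, saturation or fabrication errors. The stationary fields of our lens are Pendry's, so the energy objection of \cite{1,4} is unaffected.

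\end{document}
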